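\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\Sieg}{\mathfrak H}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{Constant Ricci eigenvalues and families of complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact K\"ahler manifolds whose Ricci tensor has the constant eigenvalues $-1$ and $0$. Up to a finite \'etale cover, they are the products of a simply connected Ricci-flat manifold with a smooth family of complex tori over a canonically polarized base. In particular, locally irreducible examples exist in every dimension at least three. This answers the splitting question of Apostolov, Dr\u{a}ghici and Moroianu in the negative. The main ingredient is a rigidity theorem for families of Ricci-flat metrics with a common K\"ahler form, which we derive from the Bochner principle.
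\end{abstract}

\maketitle

\section{Introduction}

After the K\"ahler--Einstein condition, the simplest requirement on the Ricci tensor of a K\"ahler metric is that it have exactly two eigenvalues, both constant. A product of two K\"ahler--Einstein manifolds with different Einstein constants is an example. Apostolov, Dr\u{a}ghici and Moroianu~\cite{ADM01} raised the question of whether the converse holds in the compact case: \emph{is a compact K\"ahler manifold with two distinct constant Ricci eigenvalues locally a product, or can it be irreducible?} Their results point in both directions.
\begin{itemize}
\item If both eigenvalues are non-negative, then the manifold is locally a product of K\"ahler--Einstein manifolds. For surfaces they prove a stronger statement.
\item If a negative eigenvalue is allowed and compactness is dropped, then there are irreducible homogeneous examples.
\end{itemize}
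Part of their motivation was Goldberg's conjecture that compact almost K\"ahler Einstein manifolds are K\"ahler. Indeed, reversing the complex structure on one eigenspace gives an almost K\"ahler structure, which is K\"ahler only in the product case.

In this article we answer the question by showing that compact irreducible examples exist. We also determine all compact examples in which one eigenvalue is zero. In view of~\cite{ADM01} we may assume that the other one is negative, and we scale it to $-1$.

\subsection*{Main result}

By a \emph{family of tori} we mean a proper holomorphic submersion whose fibres are complex tori, possibly of dimension zero. It need not have a section.

\begin{bigthm}[Classification, Theorem~\ref{precise}]\label{A}
Let $X$ be a compact connected K\"ahler manifold of dimension $p+q$, where $p,q\ge1$. Then the two conditions below are equivalent.
\begin{enumerate}
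\item There is a K\"ahler metric on $X$ whose Ricci tensor has, at every point, the eigenvalues $-1$ and $0$ with complex multiplicities $p$ and $q$.
\item A finite \'etale cover of $X$ is isomorphic to $\mathcal T\times Y$. Here $\mathcal T\to S$ is a family of tori over a $p$-dimensional projective manifold with $K_S$ ample, and $Y$ is simply connected with $c_1(Y)=0$.
\end{enumerate}
\end{bigthm}

\begin{rem}
Theorem~\ref{precise} also describes all the metrics. They are assembled from two known objects: the semi-flat form of a family of tori~\cite{GSVY90,Mok91} and the twisted K\"ahler--Einstein metric on its base~\cite{ST12}. Most of the work lies in the implication from (1) to (2). We do not treat the case of two nonzero eigenvalues, and our examples do not contradict Goldberg's conjecture.
\end{rem}

Theorem~\ref{A} may be compared with the structure theorem of Wu--Zheng~\cite{WZ02} and Liu~\cite{Liu14} for nonpositive bisectional curvature. There the kernel of the Ricci tensor is parallel and flat. Under our hypothesis it need be neither.

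\subsection*{Families of Ricci-flat metrics}

The kernel of the Ricci tensor will turn out to define a fibration with compact Ricci-flat fibres. The other eigenspace is then a flat connection that preserves the K\"ahler forms of the fibres. Such structures are called Monge--Amp\`ere fibrations in~\cite{WW23}. The difficulty is to show that only the torus factor of the fibres can vary in moduli.

\begin{bigthm}[Rigidity, Theorem~\ref{rigid}]\label{B}
Let $X\to S$ be a holomorphic submersion of compact K\"ahler manifolds whose fibres are connected, $q$-dimensional and have trivial canonical bundle. Let $\beta$ be a closed real $(1,1)$-form on $X$ which restricts to a Ricci-flat K\"ahler form on each fibre and satisfies $\beta^{q+1}=0$. Then parallel transport along $\ker\beta$ preserves the Levi-Civita connections of the fibres.
\end{bigthm}

The proof begins with Calabi's polarization argument~\cite{Cal53} and a leafwise form of the semisimplicity theorem for variations of Hodge structure. The latter is modelled on Schmid~\cite{Sch73} and on Filip's version for invariant measures~\cite{Fil16}. Together they show that each infinitesimal deformation in the family integrates to an explicit curve of Ricci-flat metrics, obtained by stretching fixed subbundles at constant exponential rates. The $L^2$ norm of the curvature is a characteristic number, so it cannot grow along this curve. This produces a holomorphic tensor, to which we apply the Bochner principle.

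\subsection*{Applications}

Complete curves in moduli spaces of abelian varieties provide the examples announced above.

\begin{cor}[Irreducible examples]\label{examples}
For every $n\ge3$ there is an $n$-dimensional projective manifold with a K\"ahler metric whose Ricci eigenvalues are $-1$ and $0$ and whose universal cover is an irreducible Riemannian manifold.
\end{cor}

On the other hand, the splitting theorem of~\cite{ADM01} does extend to our situation under mild additional assumptions.

\begin{cor}[Splitting]\label{splitting}
Let $(X,\omega)$ be a compact connected K\"ahler manifold with constant Ricci eigenvalues $-1$ and $0$. Suppose that the topological Euler characteristic of $X$ is nonzero, or that the eigenvalue $0$ has complex multiplicity one. Then $(X,\omega)$ is locally a product of two K\"ahler--Einstein manifolds.
\end{cor}

\section{Notation and conventions}

Manifolds are connected. We write $\Ric(\omega)$ for the Ricci form of a K\"ahler form $\omega$, and $\Delta$ for the trace of $i\partial\bar\partial$.

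We use two forms of the Bochner technique on a compact K\"ahler manifold, see~\cite{BY53} and~\cite[Ch.~III]{Kob87}. The \emph{Bochner principle} says that if the metric is Ricci-flat, then all holomorphic tensor fields are parallel. The \emph{vanishing theorem} says that a Hermitian holomorphic vector bundle with negative definite mean curvature has no nonzero holomorphic section.

By the decomposition theorem~\cite{Bea83}, a compact Ricci-flat K\"ahler manifold is finitely covered by a K\"ahler product $T\times Y$, with $T$ a flat torus and $Y$ simply connected. The group of holomorphic isometries of $Y$ is finite.

Let $\Sieg_r$ be the Siegel space of compatible complex structures on a symplectic vector space $\R^{2r}$. It is open in the Lagrangian Grassmannian of $\C^{2r}$ and biholomorphic to a bounded domain. The symplectic form induces a Hermitian metric on the universal quotient bundle, whose determinant has curvature form $-\omega_{\Sieg}$. Here $\omega_{\Sieg}$ is an invariant K\"ahler form. Its bisectional curvature is nonpositive, and its holomorphic sectional curvature is at most $-\kappa$ for some $\kappa=\kappa(r)>0$.

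The next lemma is a form of the twist construction for Monge--Amp\`ere foliations, cf.~\cite{Bur82}.

\begin{lem}\label{period}
Let $\gamma$ be a closed semipositive $(1,1)$-form of constant rank $r$ on a complex manifold. Let $L$ be a leaf of the foliation $\ker\gamma$, and give its normal bundle $N$ the metric defined by $\gamma$. Trivialize the real bundle underlying $N$ over the universal cover $\wt L$ by the Bott connection. Then the complex structure of $N$ defines a holomorphic map
\[
\tau\colon\wt L\longrightarrow\Sieg_r,
\]
and $N$ is the pullback of the universal quotient bundle as a Hermitian holomorphic bundle. In particular, $\det N$ has curvature form $-\tau^*\omega_{\Sieg}$.
\end{lem}

\begin{proof}
Since $\gamma$ is closed, it is parallel for the Bott connection, so $\tau$ is defined. A parallel section of $N$ is the velocity of a local deformation of $L$ through leaves. The leaves are complex submanifolds, so this section is holomorphic. Hence the evaluation map $\wt L\times\C^{2r}\to N$ is a holomorphic surjection, and $\tau$ is its classifying map.
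\end{proof}

\section{Families of Ricci-flat metrics with fixed K\"ahler form}

We state Theorem~\ref{B} equivariantly, because the base of our fibration will at first only be an orbifold.

\begin{setup}\label{family}
Let $(\wt S,\alpha)$ be a K\"ahler manifold and $(M,\beta)$ a compact symplectic manifold of real dimension $2q$. Assume that $\wt S\times M$ has a complex structure for which the first projection is holomorphic and $\alpha+\beta$ is a K\"ahler form. For $s\in\wt S$, denote by $J_s$ and $g_s$ the complex structure and the metric induced on $M_s=\{s\}\times M$. We make two further assumptions.
\begin{itemize}
\item Every $g_s$ is Ricci-flat, and every $M_s$ has trivial canonical bundle.
\item A group $\Gamma$ acts on $(\wt S,\alpha)$ and on $(M,\beta)$. The diagonal action is holomorphic, free, properly discontinuous and cocompact.
\end{itemize}
\end{setup}

In the situation of Theorem~\ref{B}, the distribution $\ker\beta$ is integrable and complementary to the fibres. It therefore trivializes the family over the universal cover of $S$, and we are in Setup~\ref{family} with $\Gamma=\pi_1(S)$.

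\begin{thm}[Rigidity]\label{rigid}
In Setup~\ref{family}, the Levi-Civita connection of $g_s$ is independent of $s$.
\end{thm}

\begin{cor}\label{factors}
In Setup~\ref{family}, suppose that one fibre is a K\"ahler product $T\times Y$ of a flat torus and a simply connected manifold. Then every $J_s$ is the product of a translation-invariant complex structure on $T$ and a fixed complex structure on $Y$. The group $\Gamma$ acts on $T\times Y$ by products of affine maps of $T$ and holomorphic isometries of $Y$.
\end{cor}

\begin{proof}
Let $g$ be the metric of the given fibre. By Theorem~\ref{rigid}, each $g_s$ is invariant under the holonomy group of $g$. So the de Rham factors are mutually $g_s$-orthogonal, $g_s$ is translation-invariant on $T$, and $g_s$ is a constant multiple of $g$ on each irreducible factor of $Y$. These constants equal $1$, because both metrics are compatible with $\beta$. This proves the first assertion.

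An element of $\Gamma$ is a holomorphic isometry from one fibre to another. It preserves the flat de Rham distribution and its orthogonal complement, which gives the second assertion.
\end{proof}

\section{Proof of the rigidity theorem}

We work in Setup~\ref{family}. Steps 1--3 use the compactness of the total space, while Steps 4 and 5 take place on a single fibre.

\subsection*{Step 0: Setup}

For $x\in M$, let $H_x\subset\bigwedge^qT_x^*M\otimes\C$ be the space of $\beta$-primitive forms. It carries the Hermitian form
\[
Q_x(a,b)=i^{q^2}\,a\wedge\bar b\,/\,\beta^q .
\]
The submanifolds $\wt S\times\{x\}$ are the leaves of $\ker\beta$. By Lemma~\ref{period}, the $(1,0)$-forms of $J_s(x)$ form a holomorphic subbundle of the trivial bundle over $\wt S$ with fibre $T_x^*M\otimes\C$. Taking exterior powers, we see that the type decompositions with respect to the $J_s(x)$ make $H_x$ a polarized variation of Hodge structure over $\wt S$. In particular, $Q_x$ is definite on each Hodge component.

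Consider the complex vector space
\[
V=\sum_{s\in\wt S}\mathrm H^0(M_s,K_{M_s})
\]
of smooth $q$-forms on $M$. Its elements are closed and primitive. We do not yet know that it is finite-dimensional. An endomorphism $P$ of $TM$ acts on forms as a derivation, and we write this action as $a\mapsto P\cdot a$.

\subsection*{Step 1: Polarization}

The lines $\mathrm H^0(M_s,K_{M_s})$ form a holomorphic line bundle on $\wt S$. Let $\Omega_s$ be a local holomorphic frame. Along $\wt S\times\{x\}$, the relative cotangent bundle is the conormal bundle. Hence Lemma~\ref{period} shows that $s\mapsto\Omega_s(x)\in H_x$ is holomorphic.

Fix $x,x'\in M$. The expression
\[
Q_x\big(\Omega_s(x),\Omega_t(x)\big)-Q_{x'}\big(\Omega_s(x'),\Omega_t(x')\big)
\]
defines a section of a line bundle on $\wt S\times\wt S$ which is holomorphic in $s$ and antiholomorphic in $t$. It vanishes for $s=t$, because $\Omega_s$ is $g_s$-parallel. So it vanishes identically, and we obtain
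\begin{equation}\label{constant}
x\longmapsto Q_x\big(a(x),b(x)\big)\quad\text{is constant for all }a,b\in V.
\end{equation}

\subsection*{Step 2: Semisimplicity along the leaves}

For $\xi=(x,x')\in M\times M$, set $H_\xi=H_x\oplus H_{x'}$ and let $W_\xi\subset H_\xi$ be the image of $V$ under evaluation. We call a subspace of $H_\xi$ \emph{graded at $s$} if it is the sum of its intersections with the Hodge components at $s$.

\begin{clm}\label{graded}
For almost every $\xi$, the subspace $W_\xi$ is graded at every $s\in\wt S$.
\end{clm}

\begin{proof}
Let $r=\dim W_\xi$, and let $w$ generate the line $\bigwedge^rW_\xi$. It is a flat section of the polarized variation $\bigwedge^rH_\xi$. Write the flat connection of this variation as $D+\vartheta+\vartheta^*$, where $D$ is the Chern connection of the graded bundle for the Hodge metric and $\vartheta$ is the Higgs field.

Let $j$ be the largest integer such that $w$ lies in the $j$-th step of the Hodge filtration at every $s$. The component $w_j$ of $w$ in the $j$-th graded piece is a nonzero holomorphic section, and $\vartheta w_j=0$. On the connected dense open set $\{w_j\ne0\}\subset\wt S$, Griffiths' curvature formula~\cite[\S7]{Sch73} gives
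\begin{equation}\label{griffiths}
\Delta\log|w_j|^2=\frac{|\vartheta^*w_j|^2+|(Dw_j)^\perp|^2}{|w_j|^2}\ \ge\ 0 .
\end{equation}
Here $\Delta$ is the Laplacian of $\wt S$, and $\perp$ denotes the component orthogonal to $w_j$.

We integrate this identity over the compact manifold
\[
\mathcal X=(\wt S\times M\times M)/\Gamma,
\]
equipped with the product volume form. For $\eps>0$ put $f_\eps=\log(|w_j|^2+\eps|w|^2)$. Rescaling $w$ changes $f_\eps$ by a constant, so its gradient in the direction of $\wt S$ is a well-defined Borel vector field on $\mathcal X$. This field is smooth along $\wt S$. The field and its derivatives along $\wt S$ are bounded, because $w$ is flat and $\mathcal X$ is compact. A partition of unity and Fubini's theorem therefore give
\[
\int_{\mathcal X}\Delta f_\eps=0 .
\]
The function $\Delta\log|w|^2$ is likewise bounded, and $\log|w_j|^2$ is subharmonic. It follows that $\Delta f_\eps$ has a lower bound independent of $\eps$. Let $\eps\to0$. By Fatou's lemma, the non-negative function~\eqref{griffiths} has integral at most zero. Hence, for almost every $\xi$, it vanishes on all of $\{w_j\ne0\}$.

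For such $\xi$, the line spanned by $w_j$ is preserved by $D$, $\vartheta$ and $\vartheta^*$. It is thus independent of $s$. At a point $s$ with $w_j(s)\ne0$, this line is a limit of $\C w$ under the $\C^*$-action that defines the Hodge grading. So it equals $\bigwedge^rW'$ for a subspace $W'\subset H_\xi$ which is independent of $s$ and graded at $s$.

The line spanned by $(\Omega_s(x),\Omega_s(x'))$ lies in $W_\xi$ and is fixed by the same $\C^*$-action, so it lies in $W'$. As $s$ runs through a dense set, these lines span $W_\xi$. Comparing dimensions gives $W_\xi=W'$. By continuity, this subspace is graded at every $s$.
\end{proof}

\subsection*{Step 3: The complex structures preserve $V$}

Let $\xi=(x,x')$ be as in Claim~\ref{graded}. The intersection $W_\xi\cap(0\oplus H_{x'})$ is graded, and $Q_{x'}$ vanishes on it by~\eqref{constant}. Since $Q_{x'}$ is definite on each Hodge component, the intersection is zero. In other words, an element of $V$ that vanishes at $x$ also vanishes at $x'$.

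By Fubini's theorem, we can fix $x$ such that the conclusion of Claim~\ref{graded} holds for almost every $x'$. Evaluation at $x$ is then injective on $V$, so $\dim V<\infty$.

Let $a\in V$ and $s\in\wt S$. The derivation $J_s$ acts by a scalar on each Hodge component. So for almost every $x'$ there is an element $b\in V$ that agrees with $J_s\cdot a$ at both $x$ and $x'$. This element is determined by its value at $x$, hence does not depend on $x'$. By continuity $b=J_s\cdot a$ everywhere. We have shown that
\begin{equation}\label{stable}
J_s\cdot V\subset V\qquad\text{for all }s\in\wt S.
\end{equation}

\subsection*{Step 4: An explicit curve of Ricci-flat metrics}

Fix $s$, and write $J$, $g$, $\Omega$ for $J_s$, $g_s$, $\Omega_s$. Let $\mathfrak G$ be the real Lie algebra of those smooth sections of $\mathfrak{sp}(TM,\beta)$ that preserve $V$. Let $\p\subset\mathfrak G$ be the subspace of elements anticommuting with $J$. Such elements are $g$-symmetric.

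By~\eqref{stable}, we have $J\in\mathfrak G$. Since $V$ is finite-dimensional, we may also differentiate~\eqref{stable}. We find that $\p$ contains the derivative of $J_s$ in any real tangent direction of $\wt S$.

\begin{clm}\label{eigen}
If $P\in\p$, then $JP\in\p$, and the eigenvalues of $P$ are constant on $M$.
\end{clm}

\begin{proof}
We have
\[
[J,P]=2JP,\qquad[JP,P]=2JP^2,\qquad[JP^2,P^{2k-1}]=2JP^{2k+1}.
\]
Hence $\p$ contains $JP$ and all odd powers of $P$. For $P,P'\in\p$, the real part of $Q_x(P\cdot\Omega,P'\cdot\Omega)$ is a universal nonzero multiple of $\tr(PP')\,Q_x(\Omega,\Omega)$. So $\tr(PP')$ is constant by~\eqref{constant}. In particular, $\tr P^{2k}$ is constant for all $k\ge1$. The odd powers of $P$ have trace zero, and the claim follows.
\end{proof}

Given $P\in\p$ and $t\in\R$, define
\[
J^t=e^{tP}Je^{-tP},\qquad g^t=g\big(e^{-tP}\,\cdot\,,\,e^{-tP}\,\cdot\,\big).
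\]
The almost complex structure $J^t$ is compatible with $\beta$, and $g^t$ is the associated metric. Transforming $\Omega$ pointwise by $e^{tP}$ gives a nowhere vanishing form $\Omega^t$ of type $(q,0)$ for $J^t$. This form lies in $V$, so it is closed. Consequently $J^t$ is integrable and $\Omega^t$ is holomorphic. Moreover $\Omega^t\wedge\overline{\Omega^t}=\Omega\wedge\overline\Omega$, since $\det e^{tP}=1$. Thus $g^t$ is a Ricci-flat K\"ahler metric with K\"ahler form $\beta$ for every $t\in\R$.

\subsection*{Step 5: Conclusion by the Bochner principle}

Let $R^t$ be the curvature of $g^t$, regarded as a covariant $4$-tensor. Let $\widehat R^t$ be the tensor obtained by inserting $e^{tP}$ into all four arguments, so that $|\widehat R^t|_g=|R^t|_{g^t}$.

For $q\ge2$, the squared $L^2$ norm of the curvature of a Ricci-flat K\"ahler metric is a universal multiple of $c_2\cdot[\beta]^{q-2}$, see~\cite[Ch.~2]{Bes87}. For $q=1$ it is zero. Hence the $L^2(g)$ norm of $\widehat R^t$ does not depend on $t$.

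By Claim~\ref{eigen}, the bundle $TM$ is the orthogonal sum of the smooth eigenbundles of $P$, and $g^t=e^{-2\lambda t}g$ on the eigenbundle with eigenvalue $\lambda$. The curvature is a polynomial in the metric, its inverse and its derivatives. As the eigenvalues are constant, we obtain a finite expansion
\[
\widehat R^t=\sum_{\nu\in\R}e^{\nu t}R_\nu
\]
with smooth tensors $R_\nu$ independent of $t$. Letting $t\to\pm\infty$ shows that $R_\nu=0$ for $\nu\ne0$. So $\widehat R^t$ is independent of $t$.

We differentiate at $t=0$, using $J$-holomorphic coordinates and the Levi-Civita connection $\nabla$ of $g$. The variation $h=-2g(P\,\cdot\,,\,\cdot\,)$ of the metric has only components of types $(2,0)$ and $(0,2)$. Consider the component $(i,\bar\jmath,k,\bar l)$ in the formula for the first variation of the curvature~\cite[Thm.~1.174]{Bes87}. The terms that are algebraic in $h$ and $R^0$ vanish for reasons of type, and so do those coming from the insertion of $e^{tP}$. What remains is
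\[
\nabla_{\bar\jmath}\nabla_{\bar l}\,h_{ik}+\nabla_i\nabla_k\,h_{\bar\jmath\bar l}=0 .
\]
The same equation holds for $JP$ in place of $P$. This substitution multiplies the two terms by $\pm\sqrt{-1}$, with opposite signs. Therefore
\[
\nabla_{\bar\jmath}\nabla_{\bar l}\,h_{ik}=0 .
\]
This says that the tensor $g^{m\bar l}\nabla_{\bar l}h_{ik}$ is holomorphic. By the Bochner principle it is parallel, and integration by parts gives $\nabla_{\bar l}h_{ik}=0$. So $h_{ik}$ is itself holomorphic, and hence parallel.

We have proved that every element of $\p$ is parallel. In particular, all first derivatives of $s\mapsto J_s$ are parallel. Since $\beta$ is fixed, the same holds for $s\mapsto g_s$. A parallel variation of a metric induces the zero variation of its Levi-Civita connection. As $s$ was arbitrary, Theorem~\ref{rigid} follows. \qed

\section{The null foliation of the Ricci form}

We now show that the metrics of Theorem~\ref{A} give rise to families as in Setup~\ref{family}.

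\begin{setup}\label{metric}
Let $(X,\omega)$ be a compact K\"ahler manifold with constant Ricci eigenvalues $-1$ and $0$, of multiplicities $p,q\ge1$. Put
\[
\alpha=-\Ric(\omega),\qquad\beta=\omega-\alpha .
\]
These are closed semipositive forms of ranks $p$ and $q$. The distributions $E=\ker\beta$ and $F=\ker\alpha$ are integrable and are orthogonal complements of each other. Their leaves are complete K\"ahler manifolds. Denote by $\theta_E$ and $\theta_F$ the semipositive forms $\tau^*\omega_{\Sieg}$ that Lemma~\ref{period} provides on the leaves of $E$ and $F$.
\end{setup}

For a leaf $L$ of either foliation, the isomorphism $\det T_X|_L\cong\det T_L\otimes\det N$ is an isometry. Taking curvatures, we get
\begin{equation}\label{leaves}
\Ric(\omega|_L)=
\begin{cases}
\theta_F&\text{if $L$ is a leaf of $F$,}\\
-\alpha+\theta_E&\text{if $L$ is a leaf of $E$.}
\end{cases}
\end{equation}

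\begin{lem}\label{product}
The leaves of $F$ are Ricci-flat. The universal cover of $X$ is diffeomorphic to a product $\wt S\times\wt M$ whose factors are tangent to $E$ and $F$. The projection to the K\"ahler manifold $(\wt S,\alpha)$ is a holomorphic Riemannian submersion, and $\beta$ is pulled back from $\wt M$.
\end{lem}

\begin{proof}
By~\eqref{leaves}, the universal cover of a leaf of $F$ has non-negative Ricci curvature. Its map to the bounded domain $\Sieg_p$ is then constant, by Yau's Liouville theorem~\cite{Yau75}. So $\theta_F=0$, and the holonomy of the foliation $F$ preserves the complex structure and the metric of its normal bundle.

It follows that the local projections along $F$ onto leaves of $E$ are holomorphic Riemannian submersions. Their horizontal distribution $E$ is integrable, hence totally geodesic. By~\cite{BH83}, a totally geodesic foliation with integrable orthogonal complement on a complete manifold lifts, together with its complement, to the two factor foliations of a product decomposition of the universal cover. Finally, $\alpha$ and $\beta$ descend to the factors because they are closed.
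\end{proof}

\begin{lem}\label{negative}
The Ricci form $\rho$ of $(\wt S,\alpha)$ is negative definite.
\end{lem}

\begin{proof}
Let $\mu$ be the maximum over $X$ of the largest eigenvalue of $\theta_E$ relative to $\alpha$. By~\eqref{leaves}, we must show that $\mu<1$, and we may assume $\mu>0$. Suppose that the maximum is attained by a unit vector $v$ tangent to a leaf $L$ of $E$ at a point $x$. Extend $v$ to a local holomorphic vector field on $L$ with $\nabla v(x)=0$.

We compute Laplacians on $L$ at $x$. The curvature bounds for $\Sieg_q$ give
\[
\Delta\log|d\tau(v)|^2\ge\kappa\mu,
\]
while~\eqref{leaves} gives $\Delta\log|v|^2=1-\mu$. The function $|d\tau(v)|^2/|v|^2$ has a maximum at $x$. Hence $\kappa\mu\le1-\mu$, and so $\mu<1$.
\end{proof}

The group $\pi_1(X)$ acts diagonally on $\wt S\times\wt M$, and it acts on $\wt S$ by holomorphic isometries. In the next proof we exclude an abelian ideal by a vanishing theorem. This device is due to Nadel~\cite{Nad90} and was adapted to foliations by Touzet~\cite{Tou10}.

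\begin{lem}\label{discrete}
The image of $\pi_1(X)$ in the isometry group of $\wt S$ is discrete.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the closure of the image. It consists of real holomorphic Killing fields, and it is the structural Lie algebra of the Riemannian foliation $F$, see~\cite{Mol88}. The leaves of $F$ and their covers are complete and Ricci-flat, so they have polynomial volume growth. By Carri\`ere's theorem~\cite{Car88}, a Riemannian foliation of polynomial growth on a compact manifold has nilpotent structural Lie algebra. Thus $\mathfrak g$ is nilpotent.

Suppose that $\mathfrak g\ne0$, and let $v_1,\dots,v_k$ be a basis of its centre $\mathfrak z\ne0$. These fields are linearly independent over $\R$ at any point $s$ where their span has maximal dimension. Indeed, let $v\in\mathfrak z$ vanish at $s$. Its flow fixes the $\mathfrak z$-orbit of $s$ pointwise and acts trivially on the local space of orbits. Being isometric, it acts trivially on $T_s\wt S$. So $v=0$.

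For a holomorphic Killing field $v$, the form $\iota_v\rho$ is a constant multiple of $d\operatorname{div}(Jv)$. The function $\operatorname{div}(Jv_i)$ is invariant under the flow of $v_j$, so $\rho(v_i,v_j)=0$. By Lemma~\ref{negative}, the span of the $v_i$ at a point contains no complex line. Hence
\[
\sigma=v_1^{1,0}\wedge\dots\wedge v_k^{1,0}
\]
is a nonzero holomorphic polyvector field on $\wt S$.

The group $\pi_1(X)$ normalizes $\mathfrak z$, so it multiplies $\sigma$ by a character. Therefore $\sigma$ defines a nonzero holomorphic section of $\bigwedge^k(T_X/F)\otimes\mathcal L$, where $\mathcal L$ is a flat line bundle on $X$. As $X$ is compact K\"ahler, $\mathcal L$ has a Hermitian metric with zero curvature. The mean curvature of $(T_X/F,\alpha)$ is the Ricci endomorphism of $\wt S$, which is negative definite. This contradicts the vanishing theorem.
\end{proof}

\section{Proof of Theorem~\ref{A}}

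We first introduce the forms that appear in the classification.

\begin{dfn}
Let $\pi\colon\mathcal T\to S$ be a family of $k$-dimensional tori. A \emph{semi-flat form} is a closed semipositive $(1,1)$-form $\beta_{\mathcal T}$ of constant rank $k$ which restricts to a flat K\"ahler form on each fibre. The metric that it induces on $K_{\mathcal T/S}$ is pulled back from $S$. We write its curvature form as $\pi^*\theta$ and call $\theta$ the \emph{Hodge form}.
\end{dfn}

By Lemma~\ref{period} we have $\theta\ge0$. Moreover, $\theta=0$ if and only if parallel transport along $\ker\beta_{\mathcal T}$ preserves the complex structures of the fibres.

\begin{lem}\label{semiflat}
Every family of tori with K\"ahler total space has a semi-flat form.
\end{lem}

\begin{proof}
Start with a K\"ahler form on $\mathcal T$. By adding $i\partial\bar\partial$ of a smooth function, normalized to have mean zero on the fibres, we obtain a closed form $\eta$ whose restriction to each fibre is a flat K\"ahler form. Let $c$ be the restriction of $\eta$ to the $\eta$-orthogonal complement of the fibres, viewed as a section of $\pi^*\bigwedge^{1,1}T^*S$. We claim that $c$ is constant along the fibres.

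Over a small ball $U\subset S$, the family is a quotient of $U\times\C^k$ by translations $(s,z)\mapsto(s,z+\lambda(s))$. A potential of $\eta$ on $U\times\C^k$ is, for each $s$, the sum of a Hermitian form in $z$ and a pluriharmonic function of $z$. So every coefficient of $\eta$ is the sum of a polynomial and a harmonic function of $z$. Invariance under the translations shows that the coefficients grow at most quadratically in $z$. By Liouville's theorem they are polynomials in $z$. The vertical block of $\eta$ is independent of $z$, so its Schur complement $c$ is a polynomial in $z$ as well. Since $c$ is periodic, the claim follows.

Thus $c$ is a form on $S$. It is a constant multiple of the fibre integral $\pi_*\eta^{k+1}$, so it is closed. Then $\beta_{\mathcal T}=\eta-\pi^*c$ is a semi-flat form.
\end{proof}

Together with Lemma~\ref{semiflat}, the next statement contains Theorem~\ref{A} up to finite \'etale covers. Descent from the cover is addressed afterwards.

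\begin{thm}\label{precise}
Let $\pi\colon\mathcal T\to S$ be a family of tori over a projective manifold with $K_S$ ample, and let $\beta_{\mathcal T}$ be a semi-flat form with Hodge form $\theta$. Let $(Y,\omega_Y)$ be a compact simply connected Ricci-flat K\"ahler manifold.
\begin{enumerate}
\item There is a unique K\"ahler form $\alpha_S$ on $S$ with $\Ric(\alpha_S)=-\alpha_S+\theta$. The K\"ahler form
\begin{equation}\label{model}
\omega=\pi^*\alpha_S+\beta_{\mathcal T}+\omega_Y
\end{equation}
on $\mathcal T\times Y$ has the Ricci eigenvalue $-1$ with multiplicity $\dim S$, and all its other Ricci eigenvalues are zero.
\item Conversely, every $(X,\omega)$ as in Setup~\ref{metric} has a finite \'etale cover which is holomorphically isometric to~\eqref{model} for some choice of these data.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The class $2\pi c_1(K_S)+[\theta]$ is K\"ahler because $\theta\ge0$. So $\alpha_S$ exists and is unique by the theorem of Aubin and Yau~\cite{Aub78,Yau78}. The volume form of $\omega$ is the product of the volume forms of its three summands. Hence
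\[
\Ric(\omega)=\pi^*\big(\Ric(\alpha_S)-\theta\big)=-\pi^*\alpha_S .
\]
The forms $\pi^*\alpha_S$ and $\beta_{\mathcal T}+\omega_Y$ have complementary kernels, so the eigenvalues are as stated.

(2) We use the notation of Lemma~\ref{product}. Let $\Gamma_0$ be the kernel of the action of $\pi_1(X)$ on $\wt S$. By Lemma~\ref{discrete}, the group $\pi_1(X)/\Gamma_0$ acts properly discontinuously on $\wt S$. So the leaves of $F$ are closed, and each is finitely covered by $\wt M/\Gamma_0$. In particular $\wt M/\Gamma_0$ is compact.

Fix $s_0\in\wt S$ and apply the decomposition theorem to the Ricci-flat fibre over $s_0$. We find a subgroup $\Gamma_1\subset\Gamma_0$ of finite index such that $M=\wt M/\Gamma_1$ is a K\"ahler product $T\times Y$ over $s_0$. As $\Gamma_0$ is finitely generated, we can take $\Gamma_1$ characteristic in $\Gamma_0$, and hence normal in $\pi_1(X)$. With $\Gamma=\pi_1(X)/\Gamma_1$ we have
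\[
X=(\wt S\times M)/\Gamma .
\]
All fibres $M_s$ have trivial canonical bundle, since they are Ricci-flat and $h^{q,0}(M_s)$ is constant. So we are in Setup~\ref{family}, and Corollary~\ref{factors} applies. After passing to a subgroup of finite index, we may assume that $\Gamma$ acts trivially on $Y$.

It remains to make the action on $\wt S$ free. This action is proper and cocompact, so only finitely many conjugacy classes in $\Gamma\setminus\{1\}$ have fixed points. Their elements act nontrivially on $T$, because the action on $\wt S\times M$ is free. Identify $T$ with $(\R/\Z)^{2k}$. Since $\Gamma$ is finitely generated, its image in the affine group of $T$ lies in
\[
A^{2k}\rtimes\mathrm{GL}(2k,\Z)
\]
for some finitely generated subgroup $A\subset\R/\Z$. This group is residually finite, as one sees by reducing modulo integers. Hence a normal subgroup of finite index in $\Gamma$ avoids the conjugacy classes in question. We replace $\Gamma$ by this subgroup.

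Now $S=\wt S/\Gamma$ is a compact manifold, and $K_S$ is ample by Lemma~\ref{negative}. The quotient $\mathcal T=(\wt S\times T)/\Gamma$ is a family of tori over $S$, and our cover of $X$ is $\mathcal T\times Y$. The form $\beta$ is the sum of a semi-flat form and a Ricci-flat K\"ahler form on $Y$. Finally, the equation $\Ric(\omega)=-\alpha$ says that $\alpha$ is the pullback of the form $\alpha_S$ from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication from (1) to (2) is Theorem~\ref{precise}(2).

For the converse, pass to a further finite \'etale cover $X'\to X$ which is Galois, with group $G$. Since $Y$ is simply connected, $X'$ is again of the form $\mathcal T\times Y$, where the new base $S$ is a finite \'etale cover of the old one. The bundle $K_{X'}$ is the pullback of the line bundle $K_S\otimes\pi_*K_{\mathcal T/S}$, which is ample. So $X'\to S$ is the Iitaka fibration, and it is $G$-equivariant.

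Choose a $G$-invariant K\"ahler class on $X'$. As $b_1(Y)=0$, it is the sum of K\"ahler classes on $\mathcal T$ and $Y$. Construct $\beta_{\mathcal T}$ from the first summand as in Lemma~\ref{semiflat}, and let $\omega_Y$ be the Ricci-flat representative of the second~\cite{Yau78}. The form $\beta_{\mathcal T}+\omega_Y$ can then be described intrinsically: take a representative of the class which is Ricci-flat on the fibres of $X'\to S$, and subtract its horizontal part. Two such representatives differ by $i\partial\bar\partial$ of a function on $S$, so they give the same result.

It follows that $\beta_{\mathcal T}+\omega_Y$ and $\theta$ are $G$-invariant. So is $\alpha_S$, by uniqueness. The metric~\eqref{model} therefore descends to $X$.
\end{proof}

\section{Proof of corollaries}

\begin{proof}[Proof of Corollary~\ref{examples}]
Put $q=n-1\ge2$. Let $\mathcal A$ be the fine moduli space of principally polarized abelian $q$-folds with symplectic level-$3$ structure. The boundary of its Satake compactification has codimension $q\ge2$. So a general complete intersection curve $S$ in the compactification is smooth and contained in $\mathcal A$. The tangent space of $\mathcal A$ at a point is the space of quadratic forms on a $q$-dimensional vector space. Since $S$ is general, its tangent line at a general point $s$ is spanned by a nondegenerate form. The universal cover of $S$ maps non-constantly to $\Sieg_q$, so $S$ has genus at least two.

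Let $X\to S$ be the restriction of the universal family. It is projective, and Lemma~\ref{semiflat} and Theorem~\ref{precise} provide a metric with Ricci eigenvalues $-1$ and $0$. The second fundamental form of a fibre in a horizontal direction is, up to a constant factor, the derivative of the fibre metric in that direction. By Corollary~\ref{factors} this derivative is translation-invariant, so it is given by the real part of the Kodaira--Spencer form. It is therefore nondegenerate along the fibre over $s$.

Suppose that the universal cover of $X$ is a nontrivial Riemannian product. The Ricci tensor has real rank two, so exactly one de Rham factor is not Ricci-flat. The remaining factors define a nonzero parallel distribution $\mathcal D\subset F$ with $E\subset\mathcal D^\perp$. Let $v$ be a local section of $E$, let $w\in\mathcal D$, and let $w'\in F$. Then $\nabla_{w'}v\in\mathcal D^\perp$, so $\langle\nabla_{w'}v,w\rangle=0$. Thus $\mathcal D$ lies in the kernel of the second fundamental form of every fibre, a contradiction.
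\end{proof}

\begin{proof}[Proof of Corollary~\ref{splitting}]
By Theorem~\ref{precise}, we may assume that $X=\mathcal T\times Y$ with the metric~\eqref{model}. Let $k$ be the dimension of the tori. If the Euler characteristic of $X$ is nonzero, then $k=0$, and the metric is a product.

If the eigenvalue $0$ has multiplicity one, then $k=1$ and $Y$ is a point. The $j$-invariant of the fibres is a holomorphic function on the compact manifold $S$, hence constant. So the period map is constant and $\theta=0$. Parallel transport along $E$ then preserves the metrics of the fibres, and $\Ric(\alpha_S)=-\alpha_S$. Thus $X$ is locally the product of $(S,\alpha_S)$ with a flat elliptic curve.
\end{proof}

\end{document}
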